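\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\fff}{\mathcal{F}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\uuu}{\mathcal{U}}
\newcommand{\ta}{\tilde{\aaa}}
\newcommand{\tm}{\tilde{M}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\dH}{d_{\mathrm{Hoch}}}
\newcommand{\cgs}[1]{\CC_{\mathrm{GS}}^{#1}(\aaa,M)}
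\newcommand{\ctil}[1]{\CC_{\uuu}^{#1}(\ta,\tm)}

\allowdisplaybreaks
\numberwithin{equation}{section}

\title{The Gerstenhaber-Schack resolution of a prestack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dinh Van and Lowen attached a Gerstenhaber-Schack complex to every prestack $\aaa$, and related it to the Hochschild complex of the Grothendieck construction $\ta$ by two explicit inverse quasi-isomorphisms. We give a short proof of their theorem, for the same differential and the same maps, over any commutative ring. The complex is dual to a resolution of $\ta$ by free bimodules. One comparison map triangulates a cube, and the other is generated by a contraction with two terms. The argument also shows that the differential squares to zero, gives homotopies for both composites, and does not require the twists to be invertible.
\end{abstract}

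\maketitle

\section{Introduction}

Let $k$ be a commutative ring. Gerstenhaber and Schack \cite{GS1,GS2} described the Hochschild cohomology of a presheaf of algebras by a double complex, and compared it with the Hochschild cohomology of a single algebra. For a prestack $\aaa$ on a small category $\uuu$, the part of this algebra is played by the Grothendieck construction $\ta$. Its $\uuu$-graded Hochschild complex was studied by Lowen \cite{L}, and the comparison of bimodule Ext groups is due to Lowen and Van den Bergh \cite{LV}.

In the presence of twists the double complex is lost. Dinh Van and Lowen \cite{DL} replaced it by a complex $\cgs{\bullet}$, for $M$ an $\aaa$-bimodule, with differential $d=d_0+d_1+d_2+\cdots$. They also wrote down maps
\[
\fff:\cgs{\bullet}\lra\ctil{\bullet}\qquad\text{and}\qquad \GGG:\ctil{\bullet}\lra\cgs{\bullet}
\]
as sums over partitions, shuffles and paths of twists. The purpose of this paper is to give a short proof of the following result.

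\begin{theorem}\label{main}
We have $d^2=0$, and $\fff$ and $\GGG$ are cochain maps which are inverse homotopy equivalences, hence inverse quasi-isomorphisms. More precisely:
\begin{enumerate}
\item $\GGG\fff(\phi)=\phi$ whenever $\phi$ is normalized and reduced;
\item $\fff\GGG-1=\delta T+T\delta$, where $\delta$ is the Hochschild differential and $T$ is dual to the explicit map \eqref{Hclosed};
\item $\GGG\fff$ is homotopic to the identity on all of $\cgs{\bullet}$.
\end{enumerate}
\end{theorem}

The quasi-isomorphism statement, together with (1) and (2), is the main theorem of \cite{DL} (Theorem 1.2; we refer throughout to the arXiv version of August 2015). The proof given there consists of four separate term-by-term cancellations: for $d^2=0$, for $\fff$, for $\GGG$ and for $T$. It also uses filtration arguments to pass to normalized reduced cochains. Later work \cite{DHL1,DHL2,CH} constructs higher structure on the complex directly, but we know of no other proof of the comparison theorem.

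We write $\cgs{\bullet}=\Hom(\PP,\tm)$ for a graded free $\ta$-bimodule $\PP$, and compare $\PP$ with the bar resolution $\BB$ of $\ta$. Only two computations with $d$ are needed.
\begin{enumerate}
\item[(C1)] A generator of $\PP$ determines a diagram in $\ta$ whose shape is a simplex times a cube. Triangulating it gives a map $G:\PP\to\BB$. The terms of $d$ are the faces of the diagram, so $G$ commutes with the differentials.
\item[(C2)] Prefixing an arrow to a simplex of $\uuu$ deforms $\PP$ into a subcomplex which $G$ embeds in $\BB$, and which is visibly contractible.
\end{enumerate}
Together these give $d^2=0$ and a contraction of $\PP$. The contraction generates a chain map $F:\BB\to\PP$, and the homotopies follow formally. Finally, $F$ and $G$ turn out to be dual to $\fff$ and $\GGG$ exactly, signs included.

Building comparison maps from contractions is classical \cite[Ch.~IX]{ML}. The closest earlier use that we know is by Guccione and Guccione \cite[\S 1]{GG}. For a Hopf crossed product they construct a resolution with higher differentials, and derive from one-sided contractions two comparison maps with the normalized bar resolution and a homotopy. Our \S\ref{seccomp} follows this strategy. Their differential and contraction are produced by a perturbation recursion, whereas (C1) and (C2) apply directly to the closed, unnormalized formula of \cite{DL}. The cubes in (C1) are those of Adams' cobar construction \cite{A} and of the homotopy coherent nerve \cite{C}. In topology, their triangulations are known to account for Szczarba's twisting cochain; see \cite{MRZ,F}. We use no result from these papers or from \cite{DL}. Apart from basic facts on the Grothendieck and bar constructions, the only input is the shuffle product of \cite{EM}.

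In \S\ref{secpre} we fix notation for prestacks and bar resolutions. In \S\ref{secGS} we introduce $\PP$ and carry out (C1) and (C2). In \S\ref{seccomp} we identify the comparison maps and finish the proof of Theorem \ref{main}.

\section{Prestacks and bar resolutions}\label{secpre}

\subsection{The Grothendieck construction}
A \emph{prestack} $\aaa$ on $\uuu$ is given by small $k$-linear categories $\aaa(U)$, linear functors $u^*:\aaa(U)\to\aaa(V)$ for $u:V\to U$, and natural isomorphisms $c^{u,v}:v^*u^*\to(uv)^*$, called \emph{twists}, such that
\begin{equation}\label{coh}
1^*=1,\qquad c^{u,1}=c^{1,v}=1,\qquad c^{u,vw}\circ c^{v,w}u^*=c^{uv,w}\circ w^*c^{u,v}.
\end{equation}
We omit the object at which a natural transformation is evaluated. An \emph{$\aaa$-bimodule} $M$ is a family of $\aaa(U)$-bimodules $M^U$ with maps $M^u:M^U(A,A')\to M^V(u^*A,u^*A')$. These respect the actions and satisfy $M^1=1$ and $c^{u,v}\circ M^vM^u(m)=M^{uv}(m)\circ c^{u,v}$.

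The objects of $\ta$ are those of all the $\aaa(U)$. The morphisms \emph{over} $u:V\to U$ form the modules $\ta_u(A,A')=\aaa(V)(A,u^*A')$. If $x$ lies over $u$, we write $\bar x$ for $x$ regarded as a morphism of $\aaa(V)$. The composite of $x$ over $u$ and $y$ over $v$ is the morphism $xy$ over $uv$ with
\begin{equation}\label{comp}
\overline{xy}=c^{u,v}\circ v^*\bar x\circ\bar y.
\end{equation}
Morphisms over identities are called \emph{vertical}; they are the morphisms of the $\aaa(U)$, with their usual composition. Let $\gamma_u:u^*A\to A$ be the morphism over $u$ with $\bar\gamma_u=1$. For $x$ over $u$ and $a$ vertical, \eqref{comp} gives
\begin{equation}\label{rel}
x=\gamma_u\bar x,\qquad a\gamma_u=\gamma_u u^*(a),\qquad \gamma_u\gamma_v=\gamma_{uv}c^{u,v}.
\end{equation}

An \emph{$\ta$-bimodule} is a family of $k$-modules $N_u(A,A')$ with associative unital actions of $\ta$ on both sides, graded by composition in $\uuu$. All maps between bimodules will be $k$-linear and preserve $u$, $A$ and $A'$. We call a map \emph{left linear} if it commutes with the left action. The modules $\tm_u(A,A')=M^V(A,u^*A')$ form an $\ta$-bimodule by \eqref{comp}, with $M^v$ in place of $v^*$ when the left factor is in $\tm$.

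\subsection{The bar resolution}
The \emph{free} bimodule on a family $X$ of $k$-modules $X_u(A,A')$ is $\ta\otimes X\otimes\ta$, the direct sum of the tensor products over $k$ of all composable triples. A bimodule map out of it is the same as a $k$-linear map on $X$.

Strings of morphisms $(x_1,\dots,x_n)$ are written in the order of composition, so $x_n$ is applied first. A string of length $0$ is an object. For $n\geq0$, let $\BB_n$ be the free bimodule on symbols $[x_1|\cdots|x_n]$, multilinear in the $x_i$, which have the source, target and grading of $x_1\cdots x_n$. Put $\BB_{-1}=\ta$. The differential $b$ is given by $b[\,]=1$ and
\[
b[x_1|\cdots|x_n]=x_1[x_2|\cdots|x_n]+\sum_{i=1}^{n-1}(-1)^i[x_1|\cdots|x_ix_{i+1}|\cdots|x_n]+(-1)^n[x_1|\cdots|x_{n-1}]x_n.
\]
By definition $\ctil{n}=\Hom(\BB_n,\tm)$ for $n\geq0$, with $\delta\psi=\psi b$. The usual left linear contraction is
\[
h(y)=y[\,],\qquad h(y[x_1|\cdots|x_n]x)=(-1)^{n+1}y[x_1|\cdots|x_n|x],
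\]
and it satisfies $bh+hb=1$.

\begin{lemma}\label{ext}
Let $n\geq0$ and let $N$ be a bimodule. Every left linear map $\BB_{n-1}\to N$ is of the form $gh$ for a unique bimodule map $g:\BB_n\to N$.
\end{lemma}

\begin{proof}
Both kinds of map are freely determined by their values on generators. Up to sign, $h$ sends the left generators $[x_1|\cdots|x_{n-1}]x_n$ to the bimodule generators $[x_1|\cdots|x_n]$. For $n=0$ it sends the identities to the generators $[\,]$.
\end{proof}

\section{The Gerstenhaber-Schack resolution}\label{secGS}

\subsection{Shuffle products}
For a small category $\ccc$, let $\NN(\ccc)$ be the unnormalized chain complex of its nerve. It is freely generated by the strings $(y_1,\dots,y_n)$. Its differential $\partial$ is the alternating sum which first drops $y_1$, then composes neighbours, and finally drops $y_n$. Thus $\partial(y)$ is the source of $y$ minus its target. The \emph{shuffle product}
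\[
\times:\NN(\ccc)\otimes\NN(\ccc')\lra\NN(\ccc\times\ccc')
\]
sends $y\otimes y'$ to the sum of all interleavings of $y$ and $y'$, each with the sign of its shuffle permutation. Here each entry of one string is paired with an identity of the other category. This product is natural and associative, and for $y$ of length $n$ it satisfies
\begin{equation}\label{leibniz}
\partial(y\times y')=\partial y\times y'+(-1)^ny\times\partial y'.
\end{equation}
See \cite[\S5]{EM}.

Let $K$ be a poset with a least and a greatest element, and let $\Phi:K\to\ta$ be a functor. Define $\Phi_\sharp:\NN(K)\to\BB$ by
\[
\Phi_\sharp(y_1,\dots,y_n)=\Phi(y_0)\,[\Phi y_1|\cdots|\Phi y_n]\,\Phi(y_{n+1}),
\]
where $y_0$ and $y_{n+1}$ are the arrows extending the string to the greatest and to the least element. By the definition of $b$, we have $b\Phi_\sharp=\Phi_\sharp\partial$ in positive degrees.

\subsection{The Gerstenhaber-Schack complex}
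We recall the definitions of \cite[\S3]{DL}. Here and in \S\ref{seccomp}, evident misprints in their indices are corrected without comment. Let $\sigma=(u_1,\dots,u_p)$, with $u_i:U_{i-1}\to U_i$, be a $p$-simplex of $\uuu$, and let $\partial_i\sigma$ be its face omitting the $i$-th vertex. Put
\[
\|\sigma\|=u_p\cdots u_1,\qquad \sigma^*=\|\sigma\|^*,\qquad \sigma^\star=u_1^*\cdots u_p^*,
\]
\[
L_i\sigma=(u_1,\dots,u_i),\qquad R_i\sigma=(u_{i+1},\dots,u_p),\qquad c^{\sigma,i}=c^{\|R_i\sigma\|,\|L_i\sigma\|}.
\]
For $0\leq i<p$ we have morphisms $\epsilon^{\sigma,i}:\sigma^\star A\to(\partial_i\sigma)^\star A$ in $\ta$, namely
\[
\epsilon^{\sigma,0}=\gamma_{u_1},\qquad \epsilon^{\sigma,i}=u_1^*\cdots u_{i-1}^*\,c^{u_{i+1},u_i}\,u_{i+2}^*\cdots u_p^*\quad(i>0).
\]

For $p\geq1$, define a chain $\theta(\sigma)$ of degree $p-1$ in $\Fun(\aaa(U_p),\aaa(U_0))$ by
\[
\theta(u_1)=u_1^*,\qquad \theta(\sigma)=\sum_{i=1}^{p-1}(-1)^i\big(\theta(\partial_i\sigma),\epsilon^{\sigma,i}\big)\quad(p\geq2).
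\]
Its $(p-1)!$ terms are the signed \emph{paths} from $\sigma^\star$ to $\sigma^*$, one for each order of deleting the inner vertices of $\sigma$. For a string $a=(a_1,\dots,a_q)$ in $\aaa(U_p)$, passing through the objects $A_0\to\cdots\to A_q$, let $a*\theta(\sigma)\in\NN(\aaa(U_0))$ be the image of $a\times\theta(\sigma)$ under evaluation of functors.

A cochain $\phi\in\cgs{n}$ assigns to each such $\sigma$ and $a$ with $p+q=n$ an element
\[
\phi^\sigma(a)\in M^{U_0}(\sigma^\star A_0,\sigma^*A_q)=\tm_{\|\sigma\|}(\sigma^\star A_0,A_q),
\]
multilinear in $a$. The differential of a cochain $\phi$ of degree $n-1$ is
\begin{equation}\label{dcochain}
\begin{aligned}
(d\phi)^\sigma(a)={}&(\dH\phi)^\sigma(a)+(-1)^n(d_{\mathrm{simp}}\phi)^\sigma(a)\\
&+(-1)^q\sum_{i=0}^{p-2}c^{\sigma,i}\circ\phi^{L_i\sigma}\big(a*\theta(R_i\sigma)\big).
\end{aligned}
\end{equation}
Here $\dH$ is the Hochschild differential in $a$, with $a_1$ acting through $\sigma^*$ and $a_q$ through $\sigma^\star$, and
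\begin{align*}
(d_{\mathrm{simp}}\phi)^\sigma(a)={}&c^{\sigma,1}\circ M^{u_1}\phi^{\partial_0\sigma}(a)+\sum_{i=1}^{p-1}(-1)^i\phi^{\partial_i\sigma}(a)\circ\epsilon^{\sigma,i}\\
&+(-1)^pc^{\sigma,p-1}\circ\phi^{\partial_p\sigma}(u_p^*a).
\end{align*}
These two expressions are zero for $q=0$ and for $p=0$ respectively. The $i$-th summand in \eqref{dcochain} is the component $d_{p-i}$ of \cite{DL}.

For $n\geq0$, let $\PP_n$ be the free $\ta$-bimodule on symbols $[a;\sigma]$ with $p+q=n$, multilinear in $a$, which go from $\sigma^\star A_0$ to $A_q$ over $\|\sigma\|$. Then $\cgs{n}=\Hom(\PP_n,\tm)$. Put $\PP_{-1}=\ta$. Define a bimodule map $d$ to be $b$ on $\PP_0=\BB_0$, and for $n\geq1$ by
\begin{equation}\label{d}
\begin{aligned}
d[a;\sigma]=\dH[a;\sigma]&+(-1)^q\sum_{i=0}^{p-1}\gamma_{\|R_i\sigma\|}\,[a*\theta(R_i\sigma);L_i\sigma]\\
&+(-1)^n\sum_{i=0}^{p-1}(-1)^i\,[a;\partial_i\sigma]\,\epsilon^{\sigma,i}.
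\end{aligned}
\end{equation}
Here $\dH[a;\sigma]=0$ for $q=0$, and otherwise
\begin{align*}
\dH[a;\sigma]=a_1[a_2|\cdots|a_q;\sigma]&+\sum_{i=1}^{q-1}(-1)^i[a_1|\cdots|a_ia_{i+1}|\cdots|a_q;\sigma]\\
&+(-1)^q[a_1|\cdots|a_{q-1};\sigma]\,\sigma^\star(a_q).
\end{align*}
Formula \eqref{dcochain} says precisely that $d\phi$ is the composite of $\phi$ with \eqref{d}. Indeed, by \eqref{comp}, left multiplication by $\gamma_{\|R_i\sigma\|}$ is composition with $c^{\sigma,i}$, and right multiplication by $\gamma_{u_1}$ is $c^{\sigma,1}\circ M^{u_1}$. The last term of $d_{\mathrm{simp}}$ has become the term $i=p-1$ of the first sum in \eqref{d}. We do not yet know that $d^2=0$.

\subsection{The cube}\label{parcube}
Fix $\sigma$ and $a$ as above. Let $K_p$ be the set of subsets $I\subseteq\{0,\dots,p\}$ which contain $p$, ordered by reverse inclusion. This is a $p$-dimensional cube, whose $i$-th direction ($0\leq i<p$) deletes the vertex $i$. Write $\sigma_I$ for the face of $\sigma$ with vertex set $I$. On the poset $K=\{0<\cdots<q\}\times K_p$ we put
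\[
\Phi(t,I)=\sigma_I^\star A_t.
\]
We send the edge $(t-1,I)\to(t,I)$ to $\sigma_I^\star(a_{q+1-t})$. We send the edge $(t,I)\to(t,I\setminus\{i\})$ to $\epsilon^{\sigma_I,j}$, where $j$ is the number of elements of $I$ smaller than $i$.

\begin{lemma}
These assignments define a functor $\Phi:K\to\ta$.
\end{lemma}

\begin{proof}
It suffices to check that the elementary squares commute. For a square involving the coordinate $t$, this is the naturality of $\epsilon^{\sigma_I,j}$; for $j=0$, naturality is the second relation in \eqref{rel}. For a square deleting the vertices in positions $j<l$ of $\tau=\sigma_I$, we need
\[
\epsilon^{\partial_j\tau,l-1}\,\epsilon^{\tau,j}=\epsilon^{\partial_l\tau,j}\,\epsilon^{\tau,l}.
\]
If $l>j+1$, this is again naturality. If $l=j+1$, it is \eqref{coh} when $j>0$, and the third relation in \eqref{rel} when $j=0$.
\end{proof}

Let $\iota$ be the nondegenerate string of length $q$ in $\{0<\cdots<q\}$, and let $e_i$ be the edge in the $i$-th factor of $K_p$. Define a bimodule map $G:\PP\to\BB$ to be the identity in degree $-1$, and otherwise by
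\begin{equation}\label{G}
G[a;\sigma]=\Phi_\sharp(\kappa),\qquad \kappa=\iota\times e_{p-1}\times\cdots\times e_0.
\end{equation}
Thus $G[a;\sigma]$ is a signed sum over the maximal chains of $K$, and it is multilinear in $a$. For $p=0$ it equals $[a_1|\cdots|a_q]$.

\begin{example}
For $\sigma=(u_1,u_2)$ and $q=0$ the cube is a square, and
\[
G[A;\sigma]=[\gamma_{u_2}|\gamma_{u_1}]-[\gamma_{u_2u_1}|c^{u_2,u_1}].
\]
\end{example}

For $p\geq1$, the face $0\in I$ of $K$ is mapped into $\aaa(U_0)$, and on this face
\begin{equation}\label{paths}
\Phi(\iota\times e_{p-1}\times\cdots\times e_1)=(-1)^{p-1}\,a*\theta(\sigma).
\end{equation}
Indeed, the terms of $e_{p-1}\times\cdots\times e_1$ and of $\theta(\sigma)$ are both indexed by the orders of deleting $1,\dots,p-1$. The increasing order has sign $+1$ in the former and $(-1)^{p-1}$ in the latter. Exchanging two consecutive deletions reverses both signs, since it changes exactly one of the two positions by one.

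\begin{proposition}\label{Gchain}
We have $bG=Gd$.
\end{proposition}

\begin{proof}
This is clear in degree $0$. For $n=p+q\geq1$ we have $bG[a;\sigma]=\Phi_\sharp(\partial\kappa)$. By \eqref{leibniz},
\[
\partial\kappa=\partial\iota\times e_{p-1}\times\cdots\times e_0+\sum_{i=0}^{p-1}(-1)^{n-1-i}\big(\kappa_{i\in I}-\kappa_{i\notin I}\big),
\]
where $\kappa_{i\in I}$ and $\kappa_{i\notin I}$ are obtained from $\kappa$ by replacing $e_i$ by its source and by its target. The first term is sent to $G\dH[a;\sigma]$.

On the face $i\notin I$, the functor $\Phi$ is the one attached to $a$ and $\partial_i\sigma$. This face contains the greatest element of $K$, and its least element is reached from that of $K$ by $\epsilon^{\sigma,i}$. Hence
\[
\Phi_\sharp(\kappa_{i\notin I})=G[a;\partial_i\sigma]\,\epsilon^{\sigma,i}.
\]
These faces give the image under $G$ of the second sum in \eqref{d}.

On the face $i\in I$, split $I$ into $I'=I\cap\{i,\dots,p\}$ and $I''=I\cap\{0,\dots,i\}$. The face becomes a product $K'\times K_i$, where $K'$ consists of the pairs $(t,I')$, and
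\[
\Phi(t,I)=\sigma_{I''}^\star\big(\Phi(t,I')\big).
\]
For every string $y$ in $K'$, the restriction of $\Phi$ to $y\times K_i$ is therefore the functor attached to the vertical string $\Phi(y)$ and the simplex $L_i\sigma$. The face contains the least element of $K$, and its greatest element is joined to that of $K$ by $\gamma_{\|R_i\sigma\|}$. Now write
\[
\kappa_{i\in I}=(\iota\times e_{p-1}\times\cdots\times e_{i+1})\times(e_{i-1}\times\cdots\times e_0)
\]
and apply \eqref{paths}, for $R_i\sigma$, to the first factor. We obtain
\[
\Phi_\sharp(\kappa_{i\in I})=(-1)^{p-i-1}\gamma_{\|R_i\sigma\|}\,G[a*\theta(R_i\sigma);L_i\sigma].
\]
As $(-1)^{n-1-i}(-1)^{p-i-1}=(-1)^q$, these faces give the image of the first sum in \eqref{d}.
\end{proof}

\subsection{The contraction}
Let $\QQ\subseteq\PP$ be spanned by $\PP_{-1}$ and the elements $y[a;V]x$ in which $V$ is a $0$-simplex and $x$ is vertical. The map $G$ identifies $\QQ$ with the $k$-linear direct summand of $\BB$ spanned by $\BB_{-1}$ and the elements $y[a_1|\cdots|a_q]x$ with all $a_i$ and $x$ vertical. This summand is stable under $b$ and $h$. So $G$ is injective on $\QQ$, we have $d\QQ\subseteq\QQ$, and $dh+hd=1$ on $\QQ$.

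Define left linear maps $s:\PP_n\to\PP_{n+1}$ and $\pi:\PP_n\to\QQ_n$ as follows. In degree $-1$, put $s=0$ and $\pi=1$. For $x$ over $v:V\to U_0$, let $\tau=(v,u_1,\dots,u_p)$ and put
\begin{equation}\label{spi}
s([a;\sigma]x)=(-1)^{n+1}[a;\tau]\,\bar x,\qquad \pi([a;\sigma]x)=(-1)^p\gamma_{\|\tau\|}\,[a*\theta(\tau);V]\,\bar x.
\end{equation}

\begin{lemma}\label{slemma}
We have $ds+sd=1-\pi$.
\end{lemma}

\begin{proof}
In degree $-1$ both sides vanish. Consider $[a;\sigma]x$ as above. For $0\leq i<p$ we have $R_i\sigma=R_{i+1}\tau$ and $(v,L_i\sigma)=L_{i+1}\tau$. By \eqref{rel},
\[
\sigma^\star(a_q)\,x=\gamma_v\,\tau^\star(a_q)\,\bar x\qquad\text{and}\qquad \epsilon^{\sigma,i}x=\gamma_w\,\epsilon^{\tau,i+1}\,\bar x,
\]
where $w=v$ for $i>0$ and $w=u_1v$ for $i=0$. In both cases $(w,\partial_i\sigma)=\partial_{i+1}\tau$. Applying $s$ to \eqref{d} thus gives
\begin{align*}
sd([a;\sigma]x)=(-1)^n\Big(\dH[a;\tau]&+(-1)^q\sum_{i=1}^{p}\gamma_{\|R_i\tau\|}[a*\theta(R_i\tau);L_i\tau]\\
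&+(-1)^{n+1}\sum_{i=1}^{p}(-1)^i[a;\partial_i\tau]\,\epsilon^{\tau,i}\Big)\bar x,
\end{align*}
both sides being zero if $n=0$. The expression in parentheses is $d[a;\tau]$ without its two terms of index $i=0$. Adding $ds([a;\sigma]x)=(-1)^{n+1}d[a;\tau]\,\bar x$ leaves only these two terms, which give
\[
(-1)^{n+1+q}\gamma_{\|\tau\|}[a*\theta(\tau);V]\,\bar x+[a;\sigma]\gamma_v\bar x=(1-\pi)([a;\sigma]x).\qedhere
\]
\end{proof}

\begin{theorem}\label{resolution}
We have $d^2=0$, and the left linear map $S=s+h\pi$ satisfies $dS+Sd=1$ on $\PP$.
\end{theorem}

\begin{proof}
Since $d$ commutes with $d^2$, comparing the two products of $d$ with the identity of Lemma \ref{slemma} gives
\begin{equation}\label{comm}
d^2s-sd^2=\pi d-d\pi.
\end{equation}
We show by induction on the degree that $d^2\xi=0$ for every generator $\xi=[a;\sigma]$. Since $Gd^2=b^2G=0$ and $G$ is injective on $\QQ$, it suffices to see that $d^2\xi\in\QQ$. If $p=0$, then $\xi$ itself lies in $\QQ$. If $p>0$, then $\xi=\pm s\eta$ with $\eta=[a;\partial_0\sigma]\gamma_{u_1}$. By induction $d^2\eta=0$, so \eqref{comm} gives $d^2\xi=\pm(\pi d-d\pi)\eta\in\QQ$.

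Now \eqref{comm} shows that $\pi d=d\pi$. Therefore $dS+Sd=1-\pi+(dh+hd)\pi=1$.
\end{proof}

\section{Comparison of complexes}\label{seccomp}

We now dualize and recover the maps of \cite[\S4]{DL}. A partition $\bar m=(m_l,\dots,m_1)$ of the length of a simplex $\sigma$ is an ordered tuple of positive integers with that sum. It cuts $\sigma$ into consecutive blocks $\sigma[m_l],\dots,\sigma[m_1]$, the first of which starts at $U_0$. We allow the empty partition of $0$.

\subsection{The cochain map $\GGG$}
The value $(\GGG\psi)^\sigma(a)$ is defined in \cite[\S4.2]{DL} as follows. Choose a partition $\bar m$ of $p$ and a path $r^j$ for each block $\sigma[m_j]$. Shuffle the strings $(\gamma_{\|\sigma[m_j]\|},r^j)$, for $j=1,\dots,l$, in such a way that their first entries keep their order; this is a \emph{conditioned} shuffle. Then shuffle $a$ with the result and apply $\psi$. Sum over all choices, with the signs of the two shuffles and of the paths.

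\begin{proposition}\label{Gsame}
We have $\GGG\psi=\psi G$. In particular, $\GGG$ is a cochain map.
\end{proposition}

\begin{proof}
A term of $e_{p-1}\times\cdots\times e_0$ is an order of deleting $0,\dots,p-1$. The vertices which are least in $I$ at the moment of their deletion cut $\sigma$ into blocks. In the block $\sigma[m_j]$ the inner vertices are deleted first, giving a path $r^j$. The initial vertex is deleted afterwards, giving $\gamma_{\|\sigma[m_j]\|}$. The only further constraint is that the initial vertices of the blocks are deleted in increasing order. So the terms correspond bijectively to the conditioned shuffles above.

Within a block, moving the edge of the initial vertex past the other $m_j-1$ edges contributes $(-1)^{m_j-1}$. By \eqref{paths}, this turns the sign of the order of deleting the inner vertices into the sign of $r^j$. So the signs agree as well. The product with $\iota$ in \eqref{G} is the final shuffle with $a$.
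\end{proof}

\subsection{The cochain map $\fff$}
By Lemma \ref{ext} and induction on the degree, there is a unique bimodule map $F:\BB\to\PP$ which is the identity in degree $-1$ and satisfies
\[
Fh=SF.
\]

\begin{proposition}\label{Fchain}
We have $dF=Fb$.
\end{proposition}

\begin{proof}
The equation is trivial on $\BB_{-1}$. If it holds on $\BB_{n-1}$, then on $\BB_{n-1}$ we have
\[
dFh=dSF=F-SdF=F-SFb=F-Fhb=Fbh.
\]
By Lemma \ref{ext}, it then holds on $\BB_n$.
\end{proof}

To make $F$ explicit, put $\xi\triangleleft x=(-1)^{n+1}S(\xi x)$ for $\xi\in\PP_n$. Then $F$ is the identity on $\BB_0=\PP_0$, and
\begin{equation}\label{Frec}
F[x_1|\cdots|x_n]=F[x_1|\cdots|x_{n-1}]\triangleleft x_n.
\end{equation}
In the notation of \eqref{spi},
\begin{equation}\label{triangle}
[a;\sigma]\triangleleft x=[a;\tau]\,\bar x+(-1)^p\gamma_{\|\tau\|}\,[a*\theta(\tau)\,|\,\bar x;V].
\end{equation}

We next recall $\fff$ from \cite[\S4.1]{DL}. Let $\sigma=(u_1,\dots,u_n)$, and let $(x_1,\dots,x_n)$ be a string in $\ta$ with $x_i$ over $u_{n+1-i}$. Consider the vertical morphisms $z_0=1$ and
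\[
z_p=(L_{p-1}\sigma)^\star\bar x_{n+1-p}\circ\cdots\circ u_1^*\bar x_{n-1}\circ\bar x_n\qquad(1\leq p\leq n).
\]
For a partition $\bar m$ of $n$, define a chain $\Xi_{\bar m}$ in $\aaa(U_0)$ recursively. For $n=0$ it is the given object, and otherwise
\[
\Xi_{\bar m}(x_1,\dots,x_n)=\big(\Xi_{(m_{l-1},\dots,m_1)}(x_1,\dots,x_{n-m_l})*\theta(L_{m_l}\sigma),\ z_{m_l}\big).
\]
This is the signed sum of the set called $\mathrm{Seq}(\sigma,\bar m)$ in \cite{DL}. Their map is
\[
(\fff\phi)(x_1,\dots,x_n)=\sum_{p,\bar m}(-1)^{n-p-l}\,c^{\sigma,p}\circ(L_p\sigma)^*c^{\bar m}\circ\phi^{L_p\sigma}\big(\Xi_{\bar m}(x_1,\dots,x_{n-p})\big)\circ z_p.
\]
Here $0\leq p\leq n$, the partition $\bar m=(m_l,\dots,m_1)$ of $n-p$ cuts $\rho=R_p\sigma$ into blocks, and $c^{\bar m}:\rho[m_l]^*\cdots\rho[m_1]^*\to\rho^*$ is the composite of twists.

\begin{proposition}\label{Fsame}
We have $\fff\phi=\phi F$. In particular, $\fff$ is a cochain map.
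\end{proposition}

\begin{proof}
Put $\gamma_{\bar m}=\gamma_{\|\rho[m_1]\|}\cdots\gamma_{\|\rho[m_l]\|}$. By \eqref{rel} this equals $\gamma_{\|\rho\|}c^{\bar m}$, so it acts on $\tm_{\|L_p\sigma\|}$ by composition with $c^{\sigma,p}\circ(L_p\sigma)^*c^{\bar m}$. It is therefore enough to prove that
\[
F[x_1|\cdots|x_n]=\sum_{p,\bar m}(-1)^{n-p-l}\,\gamma_{\bar m}\,[\Xi_{\bar m}(x_1,\dots,x_{n-p});L_p\sigma]\,z_p.
\]
This is clear for $n=0$. For the induction step, apply $\triangleleft\,x_n$ to the term $(p,\bar m)$ of the formula for $F[x_1|\cdots|x_{n-1}]$. Its right coefficient times $x_n$ is $\gamma_{u_1}z_{p+1}$. The two summands of \eqref{triangle} then give the terms $(p+1,\bar m)$ and $(0,(p+1,\bar m))$ of the formula for $n$, with the stated signs. Every term arises exactly once in this way.
\end{proof}

\subsection{$\fff$ and $\GGG$ are homotopy inverse}
The chain map $f=GF-1:\BB\to\BB$ vanishes in degrees $-1$ and $0$. By Lemma \ref{ext}, there is a unique bimodule map $H:\BB\to\BB$ of degree one which vanishes on $\BB_{-1}$ and satisfies
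\[
Hh=h(fh-H).
\]
On generators this says that $H[\,]=0$ and
\[
H[x_1|\cdots|x_n]=hf[x_1|\cdots|x_n]+\big[H[x_1|\cdots|x_{n-1}]\,\big|\,x_n\big],
\]
where the outer bracket appends entries to each bar symbol. Hence
\begin{equation}\label{Hclosed}
H[x_1|\cdots|x_n]=\sum_{i=1}^n\Big[\,h(GF-1)[x_1|\cdots|x_i]\,\Big|\,x_{i+1}\,\Big|\cdots\Big|\,x_n\Big].
\end{equation}

\begin{proposition}\label{homotopies}
We have $bH+Hb=GF-1$. There is also a bimodule map $H':\PP\to\PP$ of degree one, vanishing on $\PP_{-1}$, with $dH'+H'd=FG-1$.
\end{proposition}

\begin{proof}
The equation $bH+Hb=f$ is trivial on $\BB_{-1}$. Suppose that it holds on $\BB_{n-1}$. There we have
\[
b(fh-H)=f(1-hb)-(f-Hb)=-(fh-H)b,
\]
and consequently
\[
bHh=(1-hb)(fh-H)=fh-H+Hhb=fh-Hbh.
\]
By Lemma \ref{ext}, the equation holds on $\BB_n$.

For $g=FG-1$, define $H'$ inductively on generators by $H'\xi=S(g\xi-H'd\xi)$. By induction, $d(g\xi-H'd\xi)=(g-dH')d\xi=H'd^2\xi=0$. Theorem \ref{resolution} then gives $dH'\xi=g\xi-H'd\xi$.
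\end{proof}

Let $\DD\subseteq\PP$ be the sub-bimodule generated by the $[a;\sigma]$ in which some $a_i$ or some $u_i$ is an identity. A cochain is \emph{normalized and reduced} precisely when it vanishes on $\DD$.

\begin{proposition}\label{normal}
We have $FG\xi\equiv\xi$ modulo $\DD$ for all $\xi\in\PP$.
\end{proposition}

\begin{proof}
If a simplex of length at least $2$ contains an identity, then so does each of its paths: by \eqref{coh}, the step which first composes this identity with a neighbour is an identity. Hence \eqref{triangle} shows that $\DD\triangleleft x\subseteq\DD$ for all $x$. It also shows that, modulo $\DD$,
\[
[a;\sigma]\triangleleft\gamma_v\equiv[a;(v,\sigma)],\qquad\text{and for vertical $x$}\qquad
[a;\sigma]\triangleleft x\equiv
\begin{cases}[a|x;\sigma]&\text{if }p=0,\\ 0&\text{if }p>0.\end{cases}
\]
By \eqref{Frec}, $F$ therefore sends a term of $G[a;\sigma]$ into $\DD$ as soon as a vertical entry stands to the right of an entry $\gamma$.

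In every term, the leftmost deletion has the form $\{i,p\}\to\{p\}$, and so gives an entry $\gamma$. In a surviving term, all the $a_i$ must stand to the left of this entry, and every deletion must remove the least element of $I$. The only such term is $[a_1|\cdots|a_q|\gamma_{u_p}|\cdots|\gamma_{u_1}]$, and its sign is $+1$. By the two congruences, $F$ sends it to $[a;\sigma]$ modulo $\DD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply $\Hom(-,\tm)$ in nonnegative degrees. Theorem \ref{resolution} gives $d^2=0$. By Propositions \ref{Gsame} and \ref{Fsame}, $\fff$ and $\GGG$ are cochain maps with $\GGG\fff(\phi)=\phi FG$ and $\fff\GGG(\psi)=\psi GF$. Statement (1) follows from Proposition \ref{normal}. Statements (2) and (3) follow from Proposition \ref{homotopies}, with the homotopies $T\psi=\psi H$ and $\phi\mapsto\phi H'$.
\end{proof}

\begin{remark}
No twist has been inverted. Theorem \ref{main} therefore remains true when the $c^{u,v}$ are arbitrary natural transformations satisfying \eqref{coh}.
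\end{remark}

\end{document}
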